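\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Higher-order minimax risk of sparse normal means\\ at every signal-to-noise ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Weng and Maleki studied the minimax estimation of a sparse Gaussian mean of bounded energy in three regimes of the signal-to-noise ratio (SNR). In the middle regime their bounds on the second-order term of the risk differ by an unbounded factor, and the ranges between the regimes were left open. We determine the second-order term at every SNR, assuming only that the fraction of non-zero coordinates is small, and we give one explicit estimator that attains it throughout. The result reveals a new transition at squared SNR $\frac23\log(n/k)$, where $n$ is the dimension and $k$ the sparsity. At high SNR it gives the risk up to $o(k)$ times the noise variance. We also show that the same accuracy can be reached without knowing the sparsity or the signal strength above the Ingster--Donoho--Jin detection boundary, and that this is impossible below it.
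\end{abstract}

\section{Introduction}

\subsection{Motivation}

Classical minimax theory for sparse vectors places no limit on the size of the non-zero coordinates. It therefore cannot say how an estimator should change as the signal weakens. Guo, Weng and Maleki \cite{GWM} addressed this by bounding the energy of the signal as well as its sparsity. For weak signals the zero estimator is then minimax to first order. The informative quantity is the second-order term, which measures how much can be gained over estimating by zero. This paper computes that term for all signal strengths.

\subsection{SNR-aware minimaxity and the limits of the known results}

The observations are
\begin{equation}\label{model}
y_i=\theta_i+\sigma z_i,\qquad i=1,\dots,n,
\end{equation}
where the $z_i$ are independent standard normal variables and $\sigma>0$ is known. For an integer $k\ge1$ and $\tau\in(0,\infty]$, let
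\[
\Theta(k,\tau)=\{\theta\in\R^n:\|\theta\|_0\le k,\ \|\theta\|_2^2\le k\tau^2\},\qquad
R(k,\tau)=\inf_{\hat\theta}\sup_{\theta\in\Theta(k,\tau)}\E_\theta\|\hat\theta-\theta\|_2^2 .
\]
The sparsity level is $\epsilon=k/n$ and the SNR is $\mu=\tau/\sigma$. The choice $\tau=\infty$ gives the classical sparse problem. To our knowledge, the best available results are the following.

\begin{theorem}[{\cite[Theorems 3, 4 and 6]{GWM}}]\label{thm:old}
Let $\epsilon\to0$ and $\nu_0=\sqrt{2\log\epsilon^{-1}}$.
\begin{itemize}
\item Regime (I). If $\mu\to0$, then $R(k,\tau)=k\tau^2\{1-(1+o(1))\epsilon\mu^2\}$.
\item Regime (II). If $\mu\to\infty$ and $\mu=o(\nu_0)$, then
\[
\big(\sqrt{2/\pi}+o(1)\big)\frac{\epsilon e^{\mu^2}}{\mu}\le 1-\frac{R(k,\tau)}{k\tau^2}\le\Big(\frac12+o(1)\Big)\epsilon e^{\mu^2}.
\]
\item Regime (III). If $\mu/\nu_0\to\infty$, then $R(k,\tau)=k\sigma^2\{\nu_0^2-(2+o(1))\nu_0\sqrt{2\log\nu_0}\}$.
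\end{itemize}
\end{theorem}

Three issues remain.
\begin{enumerate}
\item The bounds in Regime (II) differ by a factor of order $\mu$. The gap is closed in \cite[Theorem 5]{GWM} only under the added constraint $\|\theta\|_\infty\le A\tau$, and that argument produces no estimator.
\item The regimes omit constant $\mu$ and $\mu\asymp\sqrt{\log(n/k)}$. The latter range contains the usual calibration of rare and weak signals.
\item Each regime has its own estimator, and each estimator needs $k$ or $\tau$. Adaptation is listed in \cite{GWM} as an open problem.
\end{enumerate}

\subsection{Our contributions and paper structure}

Theorem \ref{thm:main} settles the first two issues with a single pair of inequalities, valid for all $\mu$ and all $k\le\epsilon_0n$, including bounded $k$. Corollary \ref{cor} turns it into closed-form expressions. Theorems \ref{thm:ad} and \ref{thm:noad} address the third issue and locate the boundary at which adaptation becomes possible. Section \ref{sec:res} states these results, Section \ref{sec:disc} discusses earlier work and what remains open, and Section \ref{sec:proofs} contains the proofs.

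We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\Pb=1-\Phi$, and $z$ for a standard normal variable. The indicator function is $I(\cdot)$, and $s_\lambda(y)=\operatorname{sign}(y)(|y|-\lambda)_+$ is soft thresholding. The letter $C$ denotes an absolute constant whose value may change, and the constants in $O(\cdot)$ and $\asymp$ are absolute.

\section{SNR-aware minimaxity at every SNR}\label{sec:res}

\subsection{The minimax risk and a minimax estimator}

For small $\epsilon$ define
\begin{equation}\label{params}
\nu=\sqrt{2\log\frac{2(1-\epsilon)}{\epsilon}},\qquad b=\sqrt{\log\frac{\nu^2}{8\pi}},\qquad m_*=\nu-b,\qquad m=\min(\mu,m_*),\qquad a=\frac{\nu^2-m^2}{2m}.
\end{equation}
Under unit noise, the posterior mean for the prior $(1-\epsilon)\delta_0+\frac\epsilon2(\delta_m+\delta_{-m})$ is
\[
\eta(y)=\frac{\epsilon m\sinh(my)}{(1-\epsilon)e^{m^2/2}+\epsilon\cosh(my)} .
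\]
Its Bayes risk is $\epsilon(m^2-\Gamma)$, where
\[
\Gamma=\Gamma(m)=m\,\E\,\eta(m+z).
\]
We call $\Gamma$ the \emph{gain}. The rule $\eta$ is bounded, so it performs badly when the energy is concentrated on a few coordinates. We repair this by adding soft thresholding at a high level:
\begin{equation}\label{est}
\hat\theta^*_i=\sigma\{\eta(y_i/\sigma)+s_\lambda(y_i/\sigma)\},\qquad \lambda=m+\frac{\nu^2}{2m}.
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $\epsilon_0>0$ and $C$ such that, for all $1\le k\le\epsilon_0n$, $\sigma>0$ and $\tau\in(0,\infty]$,
\[
k\sigma^2\Big(m^2-\Gamma-\frac{C\Gamma}{\nu}\Big)\le R(k,\tau)\le\sup_{\theta\in\Theta(k,\tau)}\E_\theta\|\hat\theta^*-\theta\|_2^2\le k\sigma^2\Big(m^2-\Gamma+\frac{C\Gamma}{\nu}\Big).
\]
Moreover, $\Gamma\le C\nu/b$.
\end{theorem}

Section \ref{sec:pmain} contains the proof. As $\epsilon\to0$, the remainder $\Gamma/\nu$ is $o(\min(\Gamma,1))$ uniformly in $\mu$. Accordingly, we call an estimator \emph{sharp} on $\Theta(k,\tau)$ if its supremum risk is $R(k,\tau)+o(k\sigma^2\min(\Gamma,1))$. In Regimes (I) and (II) this is second-order minimaxity. In Regime (III) it is a stronger property.

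\subsection{Second-order terms in closed form}

The form of the gain depends on $a-m=(\nu^2-3m^2)/(2m)$.

\begin{corollary}\label{cor}
Let $\epsilon\to0$.
\begin{enumerate}
\item[(a)] If $\mu\le m_*$ and $a-\mu$ is bounded below, then
\[
R(k,\tau)=k\tau^2\big\{1-(1+o(1))\,\epsilon\sinh(\mu^2)\,\Phi(a-\mu)\big\}.
\]
\item[(b)] If $\mu\le m_*$ and $a-\mu\to-\infty$, then
\[
R(k,\tau)=k\tau^2\Big\{1-(1+o(1))\frac{\pi\phi(a)}{\mu\sin(\pi a/\mu)}\Big\}.
\]
\item[(c)] Uniformly in $\mu\in(0,\infty]$, $R(k,\tau)=k\sigma^2\{m^2\Phi(a)+o(1)\}$. In particular, if $\mu\ge m_*$, then
\[
R(k,\tau)=k\sigma^2\big\{(\nu-b)^2\Phi(b)+b^2+o(1)\big\}.
\]
\end{enumerate}
The same expressions hold for the supremum risk of $\hat\theta^*$.
\end{corollary}

The corollary is proved in Section \ref{sec:pcor}. Every sequence of parameters has a subsequence that falls under (a), under (b), or has $\mu\ge m_*$, so no range is omitted.

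\subsubsection{Low and moderate SNR}
If $\mu^2\le(\frac23-c)\log\epsilon^{-1}$ for a fixed $c>0$, part (a) reads
\[
R(k,\tau)=k\tau^2\{1-(1+o(1))\,\epsilon\sinh(\mu^2)\}.
\]
This one formula covers Regime (I), constant SNR and Regime (II). In Regime (II) it shows that the constant $\frac12$ in Theorem \ref{thm:old} is correct with no bound on $\|\theta\|_\infty$. The elastic net estimator of \cite[Theorem 4]{GWM} therefore attains only a fraction $(\sqrt{8/\pi}+o(1))/\mu$ of the possible gain.

\subsubsection{Critical SNR}
The formula $\epsilon\sinh(\mu^2)$ stops being valid at $\mu^2\approx\frac23\log\epsilon^{-1}$. The factor $\Phi(a-\mu)$ describes this transition, and part (b) takes over from there up to $m_*$.

\subsubsection{High SNR}
From $\mu=m_*$ on, the energy constraint changes the risk by only $o(k\sigma^2)$. Part (c) reduces the remainder in Regime (III) from $o(k\sigma^2\nu\sqrt{\log\nu})$ to $o(k\sigma^2)$.

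\subsection{Adaptation to unknown sparsity and signal strength}\label{sec:adres}

We describe the estimator for $\sigma=1$; in general one rescales. Put $\Lambda=6\sqrt{\log n}$. For every integer $1\le k'\le\epsilon_0n$ and every $\mu'\in\{\sqrt{j/n}:1\le j\le n^2\}$, compute $\eta$ and $\lambda$ with $(k',\mu')$ in place of $(k,\mu)$ and form the function $\eta+s_{\min(\lambda,\Lambda)}-s_\Lambda$. Let $\Psi$ consist of these functions multiplied by $2^{-j}$, $0\le j\le n$, together with the zero function. For $\psi\in\Psi$ let
\[
D_\psi(y)=2\{y-s_\Lambda(y)\}\psi(y)-2\psi'(y)-\psi(y)^2 .
\]
Split the coordinates into two groups by independent fair coin tosses. On each group choose the $\psi\in\Psi$ that maximizes the sum of $D_\psi(y_i)$, and apply $s_\Lambda+\psi$ to the coordinates of the other group. Call the result $\hat\theta^{\rm ad}$. It depends on neither $k$ nor $\tau$.

\begin{theorem}\label{thm:ad}
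For all $1\le k\le\epsilon_0n$ and $\tau\in(0,\infty]$,
\[
\sup_{\theta\in\Theta(k,\tau)}\E_\theta\|\hat\theta^{\rm ad}-\theta\|_2^2\le R(k,\tau)+C\sigma^2\Big\{\frac{k\Gamma}{\nu}+\sqrt{k\min(\Gamma,1)\log^3n}+\log^2n\Big\}.
\]
Hence $\hat\theta^{\rm ad}$ is sharp whenever $\epsilon\to0$ and $k\min(\Gamma,1)/\log^3n\to\infty$.
\end{theorem}

When the total gain $k\Gamma$ is small, adaptation fails even for known $k$ and only two possible values of $\tau$.

\begin{theorem}\label{thm:noad}
For each $c\in(0,1)$ there are $A>1$ and $c'>0$ with the following property. If $\epsilon\to0$, $\mu\le(1-c)\nu$ and $k\Gamma\to0$, then for all large $n$ and every estimator $\hat\theta$,
\[
\max_{\tau'\in\{\tau,\,\tau/A\}}\Big\{\sup_{\theta\in\Theta(k,\tau')}\E_\theta\|\hat\theta-\theta\|_2^2-R(k,\tau')\Big\}\ge c'k\sigma^2\Gamma .
\]
In particular, no estimator is sharp on both $\Theta(k,\tau)$ and $\Theta(k,\tau/A)$.
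\end{theorem}

The proofs are in Sections \ref{sec:pad} and \ref{sec:pnoad}. To compare the two theorems, take $k=\lfloor n^{1-\beta}\rfloor$ and $\mu^2=2r\log n$, with $\frac12<\beta<1$ and $0<r<\beta$. By Corollary \ref{cor}, $k\Gamma=n^{\gamma+o(1)}$, where $\gamma=1-2\beta+2r$ for $r\le\beta/3$ and $\gamma=1-\beta-(\beta-r)^2/(4r)$ otherwise. The exponent changes sign at
\[
r=\begin{cases}\beta-\frac12,&\beta\le\frac34,\\ (1-\sqrt{1-\beta})^2,&\beta>\frac34.\end{cases}
\]
This is the detection boundary of Ingster \cite{Ing} and Donoho and Jin \cite{DJin}. Sharp adaptation is thus possible above the boundary and impossible below it.

\section{Discussions}\label{sec:disc}

\subsection{Summary}
At every SNR, the minimax risk agrees to second order with the Bayes risk of one three-point prior. Its atoms follow the SNR up to $m_*$ and stay there afterwards. The Bayes rule with a soft-thresholded tail attains this risk, and it can be tuned from the data above the detection boundary.

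\subsection{Related works}
The closest work is \cite{GWM}, which introduced the problem. Our lower bound uses the same independent block prior, described in \cite{Jbook}. Its truncation step resembles the one used in \cite{GWM} for Regime (III). The follow-up \cite{GGWM} extends the framework to Gaussian regression and has the same gap of order $\mu$ at moderate SNR.

Sparse two- and three-point priors have long been used when there is no energy constraint \cite{Bickel,DJHS,DJ94}. Johnstone \cite{J94} gave a higher-order expansion for that unconstrained problem, and the placement of the least favorable atom about $\sqrt{2\log\nu}$ below $\nu$ goes back to his work. We do not claim it as new. What Corollary \ref{cor}(c) adds is an $o(k)$ remainder in the $n$-dimensional problem for every $k\ge1$ and every energy bound. Han \cite{Han} recently made finer comparisons among global--local posterior means, again without an energy constraint.

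Protecting a Bayes rule against large parameters by limiting its shrinkage is an idea of Efron and Morris \cite{EM}. Tuning by Stein's unbiased risk estimate \cite{Stein} on random half-samples appears in \cite{DJ95}. Adaptation to the leading term of sparse minimax risks is known from \cite{ABDJ,JZ}. The link between estimation error and relative entropy in Section \ref{sec:pnoad} comes from \cite{GSV}; it was used in \cite{NZ} to locate first-order phase transitions.

\subsection{Future research}
\begin{itemize}
\item Theorems \ref{thm:ad} and \ref{thm:noad} do not decide adaptation when $k\Gamma$ lies between a constant and $\log^3n$, or when $k=O(\log^3n)$ and $\mu\ge(1-o(1))\nu$.
\item We have not optimized $\epsilon_0$, which is very small in our proof. Accuracy at practical sparsity levels is a separate question.
\item It is natural to ask whether \eqref{est}, applied to marginal correlations, closes the gap in \cite{GGWM}.
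\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

\subsubsection{Notation and basic identities}
By scaling we take $\sigma=1$, so that $\tau=\mu$. Throughout, $0<m\le m_*$, and $\epsilon_0$ is small enough that $\nu$ and $b$ exceed any absolute constant needed. Put
\[
\omega=\frac{\epsilon}{1-\epsilon}=2e^{-\nu^2/2},\qquad T=m+a,\qquad K=\frac{e^{m^2/2}}{\omega}=\frac{e^{mT}}{2},\qquad g=\frac{\Gamma}{m^2}.
\]
Then
\[
\eta(y)=\frac{m\sinh(my)}{K+\cosh(my)},\qquad a\ge\nu-m\ge b,\qquad \lambda=T+\frac m2,\qquad\phi(b)=\frac2\nu .
\]
The function $\eta$ is odd, $|\eta|\le m$, and $0\le\eta'\le m^2$ because $\eta'$ is the posterior variance. Also $|\eta(y)|\ge m/3$ for $|y|\ge T$. The quantity $\epsilon(1-g)$ is the Bayes risk for estimating $\theta/m$, whose prior does not depend on $m$. A weaker signal can be simulated from a stronger one by adding noise, so $g$ is nondecreasing in $m$.

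Let $\E_t$ denote expectation under $y\sim N(t,1)$, and set
\[
H(t)=\E_t\eta,\qquad V(t)=\E_t\eta^2,\qquad r(t)=\E_t(\eta-t)^2,\qquad h(t)=t^2-r(t)=2tH(t)-V(t).
\]
Thus $\Gamma=mH(m)$, and the formula for the Bayes risk reads
\begin{equation}\label{bayes}
(n-k)r(0)+kr(m)=k(m^2-\Gamma).
\end{equation}
For odd $f$,
\begin{equation}\label{fold}
\E_tf=2e^{-t^2/2}\int_0^\infty f(y)\sinh(ty)\phi(y)\,dy ,
\end{equation}
and for even $f$ the same holds with $\cosh$ in place of $\sinh$. If $t\ge m$ and $y\ge0$, then $\eta(y)\le m\tanh(ty)$, and hence $V(t)\le mH(t)$. Therefore
\begin{equation}\label{hH}
tH(t)\le h(t)\le2tH(t)\quad(t\ge m),\qquad\text{and in particular}\quad\Gamma\le h(m)\le2\Gamma .
\end{equation}
Finally, Stein's identity \cite{Stein}, $\E_t[(y-t)f(y)]=\E_tf'(y)$ for Lipschitz $f$, gives
\begin{equation}\label{stein}
t^2-\E_t(f-t)^2=\E_t[2yf-2f'-f^2].
\end{equation}

\subsubsection{The Bayes rule for small $m$}

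\begin{lemma}\label{lem:small}
Let $m\le\sqrt\nu$. Put $J(t)=2\omega mt\sinh(mt)$, $t_1=\nu^2/(4m)$ and $\xi=2(1+\nu)e^{\nu-\nu^2/4}$. For $0\le t\le t_1$,
\[
(1-\xi)J(t)\le2tH(t)\le J(t),\qquad h(t)\ge(1-\xi)J(t)-\omega J(m).
\]
In particular, $g=(1+O(\xi))\,\omega\sinh(m^2)$.
\end{lemma}

\begin{proof}
For $y\ge0$ we have $1-\cosh(my)/K\le K/(K+\cosh(my))\le1$. By \eqref{fold} and the Gaussian moment generating function,
\[
\omega m\sinh(mt)\{1-\omega e^{m^2}\cosh(mt)\}\le H(t)\le\omega m\sinh(mt),
\]
\[
V(t)\le\frac{m^2}{K^2}\E_t\sinh^2(my)=\omega^2m^2\{\sinh(m^2)+e^{m^2}\sinh^2(mt)\}.
\]
Now use $\sinh(mt)\le mt\cosh(mt)$ and $\omega e^{m^2}(1+m^2/2)\cosh(mt)\le\xi$. The last claim follows because $m\le t_1$.
\end{proof}

\subsubsection{The Bayes rule for large $m$}
Let $q(x)=1/(1+e^{-x})$ and $p(y)=q(m(y-T))$. Define
\[
U_0(y)=2m(y-m)p(y)+m^2p(y)^2,\qquad U_1(y)=U_0(y)I(y\ge m),\qquad F(t)=\E_tU_1,\qquad g_0=\E_mp .
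\]
The function $U_1$ is nonnegative and nondecreasing, and so is $F$.

\begin{lemma}\label{lem:large}
Let $m>\sqrt\nu$.
\begin{enumerate}
\item[(a)] $g=(1+O(e^{-m^2}))g_0$, and $g_0\ge\Pb(a)/2$.
\item[(b)] If $a\le m/2$, then $0\le g_0-\Pb(a)\le3a\phi(a)/m^2$.
\item[(c)] $h(t)\ge F(t)-C\Gamma/\nu$ for all $t$, and $|h(m)-F(m)|\le C\Gamma/\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_\pm=e^{\pm my}/(e^{mT}+e^{my}+e^{-my})$. Then $\eta=m(p_+-p_-)$, $p_+=p(1-p_-)$ and $p_-\le e^{-m(T+y)}$.

(a) We have $0\le g_0-g\le2\E_mp_-\le2e^{-ma-3m^2/2}$, while $g_0\ge p(m)/2\ge e^{-ma}/4$. Also $p\ge\frac12$ on $[T,\infty)$.

(b) Since $q(x)+q(-x)=1$,
\[
g_0-\Pb(a)=\int_0^\infty q(-mu)\{\phi(a-u)-\phi(a+u)\}\,du .
\]
This is nonnegative and at most $\phi(a)\int_0^\infty2e^{-mu}\sinh(au)\,du=2a\phi(a)/(m^2-a^2)$.

(c) By \eqref{stein} and $\eta'=m^2(p_++p_-)-\eta^2$, we have $h(t)=\E_tU$ for the even function
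\[
U(y)=2m(y-m)p_+-2m(y+m)p_-+m^2(p_+-p_-)^2 .
\]
For $y\ge0$,
\[
|U-U_0|\le(4my+8m^2)p_-\le12m^2e^{-mT}\le12e^{-ma}.
\]
For $0\le y\le m$, the bound $p\le e^{-m(m-y)}e^{-ma}$ gives $|U_0|\le2e^{-ma}$. Hence $|h(t)-F(t)-F(-t)|\le14e^{-ma}$ for all $t$. Moreover,
\[
0\le F(-m)\le e^{-2m^2}F(m),\qquad F(m)\ge2m\,p(m+1)\Pb(1)\ge\Pb(1)\,me^{m-ma}.
\]
As $e^m\ge\nu$, both $e^{-ma}$ and $F(-m)$ are $O(F(m)/\nu)$. Thus $h(m)=(1+O(1/\nu))F(m)$, and \eqref{hH} gives $F(m)\le3\Gamma$. Both claims follow.
\end{proof}

At $m=m_*$ we have
\begin{equation}\label{astar}
a=b+\frac{b^2}{2m_*},\qquad\phi(a)=\big(1+O(b^3/\nu)\big)\frac2\nu .
\end{equation}
Lemma \ref{lem:large} then gives $g\asymp1/(\nu b)$ at $m=m_*$. Since $g$ is monotone,
\begin{equation}\label{gmax}
g\le\frac{C}{\nu b}\quad\text{and}\quad\Gamma\le\frac{C\nu}{b}\quad\text{for all }m\le m_*,\qquad\Gamma(m_*)\ge1 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pmain}

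The last assertion of the theorem is part of \eqref{gmax}. For the upper bound we show that the scalar risk, as a function of $t^2$, lies below a line that nearly touches it at $t=m$. For the lower bound we compare the block prior with the three-point prior.

\subsubsection{Upper bound}
For use in Section \ref{sec:pad}, we allow any threshold $\lambda'$ with
\[
\min(\lambda,2\nu)\le\lambda'\le\lambda .
\]
Put $d=\lambda'-m$, so that $d\ge\nu/2$. Let $\tilde\eta=\eta+s_{\lambda'}$, $\tilde r(t)=\E_t(\tilde\eta-t)^2$ and $\tilde h(t)=t^2-\tilde r(t)$.

\begin{lemma}\label{lem:tail}
\begin{enumerate}
\item[(a)] $\tilde h(t)\ge h(t)-4\Pb(d-1)$ for all $t$.
\item[(b)] $\tilde h(t)\ge t^2/2$ for $t\ge2\lambda$.
\item[(c)] $\tilde r(0)\le r(0)+C\phi(\lambda')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $s=s_{\lambda'}$. By \eqref{stein}, $\tilde h(t)-h(t)=\E_t[s(2y-2\eta-s)-2s']$. The integrand is even and vanishes for $|y|<\lambda'$. For $y>\lambda'$ it is at least $2d(y-\lambda')-2$. Put $x=\lambda'-t$ and $M(x)=\E[z-x\mid z>x]$. The region $y>\lambda'$ contributes at least $2\Pb(x)\{dM(x)-1\}$.

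The function $M$ is decreasing by log-concavity of $\phi$, and $M(x)=x^{-1}+O(x^{-3})$ as $x\to\infty$. If $x\le d-1$, then $M(x)\ge M(d-1)\ge1/d$ and the contribution is nonnegative. Otherwise it is at least $-2\Pb(d-1)$. The region $y<-\lambda'$ is handled by replacing $t$ with $-t$.

(b) We have $|\tilde\eta(y)-y|\le\lambda'$ for all $y$. Hence $\tilde r(t)\le(1+\lambda)^2\le t^2/2$.

(c) We have $\tilde r(0)-r(0)\le2\E[2m(z-\lambda')_++(z-\lambda')_+^2]\le C\phi(\lambda')$, because $m\le\lambda'$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:tangent}
There is $\delta\in[0,1]$, with $\delta=1$ if $m=m_*$, such that for all $t$,
\[
\tilde h(t)\ge h(m)+\delta(t^2-m^2)-\frac{C\Gamma}{\nu}-4\Pb(d-1).
\]
\end{lemma}

\begin{proof}
By symmetry take $t\ge0$. By Lemma \ref{lem:tail}(a), it suffices to show for each $t$ that either $h(t)$ or $\tilde h(t)$ is at least $h(m)+\delta(t^2-m^2)-C\Gamma/\nu$.

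\medskip\noindent\textbf{Case 1: $m\le\sqrt\nu$.}
The function $J$ of Lemma \ref{lem:small} is a power series in $t^2$ with nonnegative coefficients, so it is convex in $t^2$. Let
\[
\ell(t)=(1-\xi)J(m)+\delta(t^2-m^2),\qquad\delta=\frac{(1-\xi)J'(m)}{2m}\le2\omega m^2\cosh\nu\le\frac12 ,
\]
be the tangent of $(1-\xi)J$ at $m$ in the variable $t^2$. Then $\ell\le(1-\xi)J$. In particular $\ell(0)\le0$, so $\ell(t)\le\delta t^2$. Since $h(m)\le J(m)\le3\Gamma$, it is enough to compare with $\ell(t)$, up to $O(\Gamma/\nu)$.

For $t\le t_1$, Lemma \ref{lem:small} gives $h(t)\ge\ell(t)-3\omega\Gamma$. For $t_1\le t\le2\lambda$, use \eqref{hH}, the monotonicity of $H$, and $\lambda\le\nu^2/m$:
\[
\frac{h(t)}{t^2}\ge\frac{H(t_1)}{2\lambda}\ge\frac{\omega m^2\sinh(\nu^2/4)}{4\nu^2}\ge\delta .
\]
For $t\ge2\lambda$, Lemma \ref{lem:tail}(b) gives $\tilde h(t)\ge\delta t^2$.

\medskip\noindent\textbf{A local inequality for $m>\sqrt\nu$.}
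By Lemma \ref{lem:large}(c), we may now replace $h$ by $F$. Let $Q$ be the law on $[0,\infty)$ with density $U_1(m+x)\phi(x)/F(m)$, and let $\kappa=F'(m)/F(m)$ be its mean. Jensen's inequality gives, for all real $u$,
\begin{equation}\label{jensen}
F(m+u)=F(m)e^{-u^2/2}\int e^{ux}\,Q(dx)\ge F(m)e^{\kappa u-u^2/2}.
\end{equation}
Put $a'=\min(a,m/2)$. For $0<x<a'$, the logarithmic derivative of $U_1(m+x)$ is at least $m\{1-p(m+x)\}\ge m/2\ge a'$. On $[0,a']$, the likelihood ratio of $Q$ to $N(a',1)$ is therefore increasing. The mean of $N(a',1)$ conditioned on $[0,a']$ is at least $a'-1$. Hence
\begin{equation}\label{kappa}
\kappa\ge\min(a,m/2)-1 ,
\end{equation}
so $\kappa$ is large. We claim that for $|\zeta|\le\frac1{10}$ and $-m\le u\le\frac32\kappa$,
\begin{equation}\label{elem}
e^{\kappa u-u^2/2}\ge1+(1+\zeta)\kappa\Big(u+\frac{u^2}{2m}\Big)-25\zeta^2 .
\end{equation}
Write $x=\kappa u$. If $x\le-\frac94$, then $u+u^2/(2m)\le u/2$, and the right side is negative. Otherwise $v=x-u^2/2$ satisfies $v\ge-\frac52$ and $|v|\ge|x|/4$. For $v\ge-\frac52$ one has $e^v\ge(1+v/2)^2$, so $e^v\ge1+x-u^2/2+x^2/64$. Therefore
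\[
e^v-1-(1+\zeta)\kappa\Big(u+\frac{u^2}{2m}\Big)\ge\frac{x^2}{64}-\frac{x^2}{2\kappa^2}-\frac{x^2}{m\kappa}-|\zeta x|\ge\frac{x^2}{100}-|\zeta x|\ge-25\zeta^2 .
\]
This proves \eqref{elem}. With $\delta_0=F'(m)/(2m)$, \eqref{jensen} and \eqref{elem} give
\begin{equation}\label{local}
F(t)\ge F(m)+(1+\zeta)\delta_0(t^2-m^2)-25\zeta^2F(m),\qquad0\le t\le m+\tfrac32\kappa .
\end{equation}

\medskip\noindent\textbf{Case 2: $m>\sqrt\nu$ and $a\ge\sqrt m$.}
Take $\delta=\delta_0$ and $\zeta=0$. Since $p(m+z)\le e^{\sqrt m(z-a)}$,
\[
F'(m)=\E[zU_1(m+z)]\le\E\big[z(2mz+m^2)e^{\sqrt m(z-a)}I(z>0)\big]\le Cm^3e^{-m/2}.
\]
Hence $\delta\le\frac12$. The range $t\le m+\kappa$ is covered by \eqref{local}. By \eqref{kappa}, $\kappa\ge\nu^{1/4}-1$, while $\lambda\le\nu^2$. So for $m+\kappa\le t\le2\lambda$, the monotonicity of $F$ and \eqref{jensen} give
\[
F(t)\ge F(m)e^{\kappa^2/2}\ge F(m)(1+2\kappa\lambda^2)\ge F(m)+\delta(t^2-m^2).
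\]
For $t\ge2\lambda$ we have $\tilde h(t)\ge\delta t^2\ge F(m)+\delta(t^2-m^2)$, because $\delta m^2=\kappa mF(m)/2\ge F(m)$.

\medskip\noindent\textbf{Case 3: $m>\sqrt\nu$ and $a<\sqrt m$.}
This case includes $m=m_*$. Here $\nu-m<\sqrt m$, so $m$ and $T$ both equal $(1+o(1))\nu$. Also $\lambda<2\nu$, so $\lambda'=\lambda$. For $x\ge0$,
\[
|U_1(m+x)-m^2I(x>a)|\le2mxI(x>a)+(2mx+2m^2)e^{-m|x-a|}.
\]
Multiply by $x\phi(x)$, use $\phi(x)\le\phi(a)e^{m|x-a|/2}$ in the last term, and integrate. This gives $F'(m)=m^2\phi(a)+O(ma\phi(a))$, that is,
\[
\delta_0=\tfrac12m\phi(a)\{1+O(m^{-1/2})\}.
\]
Now $\frac12m\phi(a)\le\frac12\nu\phi(b)=1$. At $m=m_*$, \eqref{astar} gives $\frac12m\phi(a)=1+O(m^{-1/2})$. Take $\delta=\min(\delta_0,1)$ if $m<m_*$, and $\delta=1$ if $m=m_*$. Then $\delta=(1+\zeta)\delta_0$ with $\zeta^2=O(1/\nu)$. By \eqref{kappa}, $\frac32\kappa\ge a$, so \eqref{local} covers $t\le T$.

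Let $t\ge T$. If $|y|\le T+1$, then $|\tilde\eta(y)-y|\le T+1=(1+o(1))m$, and this event has probability at most $\Phi(1)$. If $|y|>T+1$, then $|\eta(y)|=(1-o(1))m$, so
\[
|\tilde\eta(y)-y|\le\lambda-|\eta(y)|=(\tfrac12+o(1))m .
\]
As $\frac14+\frac34\Phi(1)<0.89$, Minkowski's inequality gives $\tilde r(t)\le0.9m^2$. On the other hand, $r(m)\ge m^2(1-2g)\ge0.9m^2$ by \eqref{hH} and \eqref{gmax}. Therefore
\[
\tilde h(t)\ge t^2-r(m)=h(m)+t^2-m^2\ge h(m)+\delta(t^2-m^2). \qedhere
\]
\end{proof}

Let $\theta\in\Theta(k,\mu)$, and choose a set $\mathcal S$ of exactly $k$ coordinates containing its support. Lemma \ref{lem:tangent} says that
\[
\tilde r(\theta_i)\le r(m)+(1-\delta)(\theta_i^2-m^2)+C\Gamma/\nu+4\Pb(d-1).
\]
Either $\delta=1$ or $m=\mu$. In both cases $(1-\delta)\sum_{i\in\mathcal S}(\theta_i^2-m^2)\le0$. By \eqref{bayes} and Lemma \ref{lem:tail}(c),
\begin{equation}\label{upper}
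\sum_{i=1}^n\tilde r(\theta_i)\le k(m^2-\Gamma)+\frac{Ck\Gamma}{\nu}+4k\Pb(d-1)+Cn\phi(\lambda').
\end{equation}

It remains to bound the last two terms when $\lambda'=\lambda$. Then $d=\nu^2/(2m)=a+m/2$, and
\[
\phi(\lambda)=\phi(d)e^{-\nu^2/2-m^2/2}\le\epsilon\Pb(d-1).
\]
So it suffices to show that $\Pb(d-1)\le C\Gamma/\nu$. If $m>\sqrt\nu$, then $\Pb(d-1)\le\Pb(a)e^{-a(m/2-1)}\le\Pb(a)/\nu$, and Lemma \ref{lem:large}(a) applies. If $m\le\sqrt\nu$, then $d\ge\nu^{3/2}/2$, and Lemma \ref{lem:small} gives $\Gamma\ge\omega m^4/2\ge e^{-\nu^2/2}d^{-4}$. Thus $\Pb(d-1)/\Gamma\le d^4e^{\nu^2/2-d^2/4}\le1/\nu$. This proves the upper bound.

\subsubsection{Lower bound}
Let $N=\lfloor n/k\rfloor$. Form $k$ disjoint blocks of $N$ coordinates and set the remaining coordinates to zero. Independently in each block, choose one coordinate uniformly and give it the value $\pm m$ with a random sign. The resulting prior $\pi_m$ is supported on $\Theta(k,\mu)$, so its Bayes risk $B(\pi_m)$ is at most $R(k,\mu)$. The posterior mean of the first coordinate is
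\begin{equation}\label{post}
\frac{m\sinh(my_1)}{KW+\cosh(my_1)},\qquad W=\frac1K\sum_{j=2}^N\cosh(my_j).
\end{equation}

\begin{lemma}\label{lem:lower}
If $y_2,\dots,y_N$ are independent standard normal, then $\E|W-1|$ and $\E(1/W-1)_+$ are at most $C/(\nu b)$. Moreover,
\[
B(\pi_m)\ge k\Big(m^2-\Gamma-\frac{C\Gamma}{\nu b}\Big).
\]
\end{lemma}

\begin{proof}
Write $W=\omega\sum_{j=2}^NX_j$ with $X_j=e^{-m^2/2}\cosh(my_j)$. Then $\E X_j=1$ and $1-\omega<(N-1)\omega\le1$. Let $\bar X_j=X_jI(|y_j|\le\nu)$ and $\bar W=\omega\sum_j\bar X_j\le W$. We have
\[
\E\bar X_j=\PP(|m+z|\le\nu)\ge1-2\Pb(b),
\]
so $\E\bar W\ge1-C/(\nu b)$. Next,
\[
v:=\omega^2\sum_j\E\bar X_j^2\le4e^{m^2-\nu^2/2}\Phi(\nu-2m).
\]
If $m\le2\nu/3$, this is at most $4e^{-\nu^2/18}$. Otherwise the bound $\Pb(x)\le\phi(x)/x$ makes it at most $Ce^{-(\nu-m)^2}/\nu\le Ce^{-b^2}/\nu$. In both cases $v\le C\nu^{-3}$. Hence
\[
\E(1-W)_+\le1-\E\bar W+\sqrt v\le\frac{C}{\nu b}.
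\]
Since $\E W\le1$, the bound on $\E|W-1|$ follows.

The summands of $\bar W$ are nonnegative. Chernoff's method with $e^{-x}\le1-x+x^2/2$ for $x\ge0$ therefore gives $\PP(W<\frac12)\le e^{-1/(32v)}$. Also $W\ge\frac12e^{-\nu^2/2}$ always. So
\[
\E(1/W-1)_+\le2\E(1-W)_++2e^{\nu^2/2-\nu^3/C}\le\frac{C}{\nu b}.
\]

Put $G(w)=\E_m[\sinh(my)/(Kw+\cosh(my))]$, so that $G(1)=g$. The Bayes risk equals $\E\|\theta\|_2^2-\E\langle\theta,\E[\theta\mid y]\rangle$. By symmetry and \eqref{post}, this is $km^2\{1-\E G(W)\}$. By \eqref{fold}, $G(w)$ is decreasing and $wG(w)$ is increasing. Thus $G(W)\le g\{1+(1/W-1)_+\}$, which completes the proof.
\end{proof}

Lemma \ref{lem:lower} gives the lower bound in Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor}}\label{sec:pcor}

For $\mu\le m_*$, Theorem \ref{thm:main} gives $R(k,\mu)=k\mu^2\{1-(1+o(1))g\}$. For (a) and (b) we only need to evaluate $g$.

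(a) If $\mu\le\sqrt\nu$, then $a-\mu\to\infty$ and Lemma \ref{lem:small} applies. Otherwise $g\sim g_0$. Using $q(x)=e^xq(-x)$ and shifting the mean,
\[
g_0=\E q(\mu(z-a))=e^{\mu^2/2-\mu a}\,\E q(\mu(a-\mu-z))=\frac\omega2e^{\mu^2}\{\Phi(a-\mu)+O(1/\mu)\}.
\]
The last step uses $|q(\mu x)-I(x>0)|\le e^{-\mu|x|}$. Since $\Phi(a-\mu)$ is bounded away from zero, (a) follows.

(b) Here $\mu>\nu/\sqrt3$, so $g\sim g_0$. We have
\[
g_0=\phi(a)\int_{\R}q(\mu u)e^{-au}e^{-u^2/2}\,du,\qquad\int_{\R}q(\mu u)e^{-au}\,du=\frac{\pi}{\mu\sin(\pi a/\mu)} .
\]
Up to a factor of two, $q(\mu u)e^{-au}$ equals $e^{-au}$ for $u>0$ and $e^{-(\mu-a)|u|}$ for $u<0$. Both $a$ and $\mu-a$ tend to infinity. After normalization this function therefore concentrates at $0$, and the factor $e^{-u^2/2}$ changes the integral by a factor $1+o(1)$.

(c) Theorem \ref{thm:main} gives $R(k,\mu)/k=m^2(1-g)+O(1/b)$. If $m\ge\nu/\sqrt2$, then $a\le m/2$, and Lemma \ref{lem:large} gives $m^2|g-\Pb(a)|\le3a\phi(a)+o(1)=o(1)$. For smaller $m$, both $g$ and $\Pb(a)$ are at most their values at $m=\nu/\sqrt2$, which are $O(e^{-\nu^2/16})$. This proves the first formula. At $m=m_*$, \eqref{astar} gives
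\[
m_*^2\Phi(a)=m_*^2\Phi(b)+\frac{m_*b^2}{\nu}\{1+O(b^3/\nu)\}=m_*^2\Phi(b)+b^2+o(1).
\]

\subsection{Proof of Theorem \ref{thm:ad}}\label{sec:pad}

Since $n\ge1/\epsilon_0$ is large, every candidate in Section \ref{sec:adres} has $m\le\nu\le\Lambda/4$. Also $|\Psi|\le3n^4$.

\subsubsection{A variance bound}
Every $\psi\in\Psi$ satisfies $|\psi|\le2\Lambda$ and $|\psi'|\le\Lambda^2$. As $|y-s_\Lambda(y)|\le\Lambda$, we get $|D_\psi|\le C\Lambda^2$. We claim that
\begin{equation}\label{var}
\E_tD_\psi^2\le C\Lambda^2\,\E_t\psi^2\qquad\text{for all }t .
\end{equation}
It suffices to prove $\E_t(\psi')^2\le C\Lambda^2\E_t\psi^2$ for $\psi=\eta+s_{\min(\lambda,\Lambda)}-s_\Lambda$. Here $|\psi|\ge|\eta|$ and $\psi'=\eta'+I(\lambda<|y|<\Lambda)$.

Where the indicator is non-zero, we have $\lambda<\Lambda$, hence $m\ge1/\Lambda$, and $|\eta|\ge m/3$. So the indicator is at most $3\Lambda|\eta|$. Next, $\eta'\le m^2\cosh(my)/(K+\cosh(my))$. If $m|y|\ge1$, this is at most $2m|\eta|$. If $m|y|<1$, it is at most $2m^2/K\le4\max(1,m)\eta(y_0)$, where $y_0=\min(1,1/m)$. Finally $\E_t\eta^2\ge2\Pb(1)\eta(y_0)^2$. These bounds prove \eqref{var}.

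\subsubsection{An oracle inequality}
Fix $\theta$ and let $R_0$ be the risk of $s_\Lambda$ applied to all coordinates. By \eqref{stein}, the risk of $s_\Lambda+\psi$ is $R_0-\cG(\psi)$, where $\cG(\psi)=\sum_i\E D_\psi(y_i)$. Put
\[
\cV(\psi)=\sum_i\E\psi(y_i)^2,\qquad\cG^*=\max_{\psi\in\Psi}\cG(\psi)\ge0,\qquad\Delta(\psi)=\cG^*-\cG(\psi).
\]
We have $\cV(\psi)=4\cG(\psi/2)-2\cG(\psi)$. For each $\psi\in\Psi$, either $\psi/2\in\Psi$ or $\cV(\psi)\le4^{1-n}n\Lambda^2\le1$. Therefore
\begin{equation}\label{star}
\cV(\psi)\le1+2\cG^*+2\Delta(\psi).
\end{equation}
Let $\mathcal I$ be the first random group, and set
\[
Z_1(\psi)=2\sum_{i\in\mathcal I}D_\psi(y_i),\qquad Z_2(\psi)=2\sum_{i\notin\mathcal I}\E_{\theta_i}D_\psi .
\]
Let $\hat\psi$ maximize $Z_1$. Given $\mathcal I$, it is independent of the observations outside $\mathcal I$. By symmetry between the groups, the risk of $\hat\theta^{\rm ad}$ is $R_0-\E Z_2(\hat\psi)$.

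Each $Z_l(\psi)$ is a sum of $n$ independent terms bounded by $C\Lambda^2$. It has mean $\cG(\psi)$ and, by \eqref{var}, variance at most $C\Lambda^2\cV(\psi)$. Apply Bernstein's inequality, a union bound and \eqref{star}. With probability at least $1-n^{-2}$,
\[
|Z_l(\psi)-\cG(\psi)|\le C\log n\sqrt{\cG^*+\Delta(\psi)}+C\log^2n\qquad(\psi\in\Psi,\ l=1,2).
\]
On this event, comparing $\hat\psi$ with a maximizer of $\cG$ gives $\Delta(\hat\psi)\le C\log n\sqrt{\cG^*+\Delta(\hat\psi)}+C\log^2n$. Solving this inequality yields
\[
Z_2(\hat\psi)\ge\cG^*-C\log n\sqrt{\cG^*}-C\log^2n .
\]
The complementary event contributes $O(1)$, because $|Z_2|$ and $\cG^*$ are at most $Cn\Lambda^2$. Now let $0\le\cG_0\le\cG^*$. Using $\sqrt{\cG^*}\le\sqrt{\cG_0}+\sqrt{\cG^*-\cG_0}$ and $C\log n\sqrt x\le x+C^2\log^2n$, we obtain
\begin{equation}\label{oracle}
\E_\theta\|\hat\theta^{\rm ad}-\theta\|_2^2\le R_0-\cG_0+C\log n\sqrt{\cG_0}+C\log^2n .
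\end{equation}

\subsubsection{Conclusion}
Let $\theta\in\Theta(k,\mu)$. Take $k'=k$ and the smallest grid value $\mu'\ge m$, and put $m'=\min(\mu',m_*)$. Then $m^2\le m'^2\le m^2+1/n$ and $\Gamma(m')\ge\Gamma$. The bound \eqref{upper} applies to $\theta$ with $m'$ in place of $m$: either $m'=m_*$, in which case it holds for all $k$-sparse vectors, or $m'=\mu'\ge\mu$. Use it with $\lambda'=\min(\lambda,\Lambda)$. If $\lambda'=\Lambda$, its last two terms are $O(1)$, and otherwise they are $O(k\Gamma(m')/\nu)$. So some $s_\Lambda+\psi$ with $\psi\in\Psi$ has risk at most
\[
\bar R=km^2-k\Gamma(1-C/\nu)+C .
\]
Hence \eqref{oracle} holds with $\cG_0=(R_0-\bar R)_+$.

Soft thresholding satisfies $\E_t(s_\Lambda-t)^2\le\min\{\E_0s_\Lambda^2+t^2,\,1+\Lambda^2\}$ \cite[Lemma 8.3]{Jbook}, and $n\E_0s_\Lambda^2\le1$. If $\Gamma<1$, then $m=\mu$ by \eqref{gmax}, so $R_0\le km^2+1$ and $\cG_0\le k\Gamma$. If $\Gamma\ge1$, then $\cG_0\le R_0\le Ck\log n$. In both cases $\cG_0\le Ck\min(\Gamma,1)\log n$. Finally, $R_0-\cG_0\le\bar R\le R(k,\mu)+Ck\Gamma/\nu+C$ by Theorem \ref{thm:main}. This proves the theorem.

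\subsection{Proof of Theorem \ref{thm:noad}}\label{sec:pnoad}

Here $m=\mu$. Let $P_1$ and $P_2$ be the laws of $y$ under the block priors $\pi_\mu$ and $\pi_{\mu/A}$. Let $L_1,L_2$ be their densities with respect to $P_0=N(0,I_n)$, and let $\hat\theta^{(1)},\hat\theta^{(2)}$ be the posterior means. Lemma \ref{lem:lower} and the monotonicity of $g$ give
\begin{equation}\label{norms}
\E_{P_1}\|\hat\theta^{(1)}\|_2^2\le2k\Gamma,\qquad\E_{P_2}\|\hat\theta^{(2)}\|_2^2\le2k\Gamma/A^2 .
\end{equation}
The integrated risk of $\hat\theta$ exceeds the Bayes risk by $\E_{P_j}\|\hat\theta-\hat\theta^{(j)}\|_2^2$. Each Bayes risk is within $Ck\Gamma/\nu$ of the corresponding minimax risk. For any vectors,
\[
\|x-u\|^2+\|x-w\|^2\ge\tfrac14\|u\|^2-\tfrac12\|w\|^2 .
\]
So the two excess risks in the theorem sum to at least
\begin{equation}\label{two}
\frac14\E_{P_0}\big[\|\hat\theta^{(1)}\|_2^2\min(L_1,L_2)\big]-\frac{k\Gamma}{A^2}-\frac{Ck\Gamma}{\nu}.
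\end{equation}

Let $\operatorname{mmse}(u)$ be the Bayes risk for estimating $\theta$ from $\sqrt u\,\theta$ plus standard Gaussian noise. By \cite{GSV}, the mutual information between $\theta$ and $y$ is $\frac12\int_0^1\operatorname{mmse}(u)\,du$. Since $\operatorname{mmse}$ is nonincreasing, \eqref{norms} gives
\[
\mathrm{KL}(P_j\|P_0)=\frac12\int_0^1\{\E\|\theta\|_2^2-\operatorname{mmse}(u)\}\,du\le\frac12\E_{P_j}\|\hat\theta^{(j)}\|_2^2\le k\Gamma\to0 .
\]
Let $L_j'$ be the likelihood ratio of all blocks except the first. By Pinsker's inequality, $L_j'\to1$ in $P_0$-probability. Let $W_j$ be the variable in \eqref{post} for the $j$th prior. By Lemma \ref{lem:lower}, $W_j\to1$ in $P_0$-probability too. The event
\[
\{\tfrac12\le W_j\le2\ \text{and}\ L_j'\ge\tfrac12\ \text{for }j=1,2\}
\]
does not involve $y_1$, and its $P_0$-probability is eventually at least $\frac12$. On this event, $L_j\ge L_j'W_j/(N\omega)\ge\frac15$ and $|\hat\theta^{(1)}_1|\ge|\eta(y_1)|/2$. Summing over the $kN\ge n/2$ coordinates in the blocks,
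\begin{equation}\label{sum}
\E_{P_0}\big[\|\hat\theta^{(1)}\|_2^2\min(L_1,L_2)\big]\ge\frac{n\,r(0)}{80}.
\end{equation}

It remains to compare $r(0)$ with $\epsilon\Gamma$. The latter is the second moment of $\eta$ under the three-point mixture:
\[
\epsilon\Gamma=(1-\epsilon)\,\E_0\big[\eta^2\{1+\cosh(my)/K\}\big].
\]
On $|y|\le T$ we have $\cosh(my)/K\le2$. On the complement,
\[
\E_0\big[\eta^2K^{-1}\cosh(my)I(|y|>T)\big]\le2m^2\omega\Pb(a)\le\frac{4m^2\phi(T)}{a}.
\]
Also $r(0)\ge\frac29m^2\Pb(T)\ge m^2\phi(T)/(9T)$. Hence $\epsilon\Gamma\le(3+36T/a)\,r(0)$. Since $a\ge\nu-\mu\ge c\nu$, we have $T/a\le1+1/c$. By \eqref{sum}, the first term of \eqref{two} is therefore at least $c_1k\Gamma$, where $c_1\in(0,1)$ depends only on $c$. Taking $A^2=2/c_1$ and $c'=c_1/5$ completes the proof.

\begin{thebibliography}{99}

\bibitem{GWM} Y. Guo, H. Weng, and A. Maleki, ``Signal-to-noise ratio aware minimaxity and higher-order asymptotics,'' arXiv:2211.05954.

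\bibitem{Ing} Yu. I. Ingster, ``Some problems of hypothesis testing leading to infinitely divisible distributions,'' \emph{Math. Methods Statist.}, vol. 6, pp. 47--69, 1997.

\bibitem{DJin} D. Donoho and J. Jin, ``Higher criticism for detecting sparse heterogeneous mixtures,'' \emph{Ann. Statist.}, vol. 32, pp. 962--994, 2004.

\bibitem{Jbook} I. M. Johnstone, \emph{Gaussian Estimation: Sequence and Wavelet Models}, book draft, 2019.

\bibitem{GGWM} S. Ghosh, Y. Guo, H. Weng, and A. Maleki, ``Signal-to-noise ratio aware minimax analysis of sparse linear regression,'' arXiv:2501.13323.

\bibitem{Bickel} P. J. Bickel, ``Minimax estimation of the mean of a normal distribution subject to doing well at a point,'' in \emph{Recent Advances in Statistics}, Academic Press, 1983, pp. 511--528.

\bibitem{DJHS} D. L. Donoho, I. M. Johnstone, J. C. Hoch, and A. S. Stern, ``Maximum entropy and the nearly black object,'' \emph{J. Roy. Statist. Soc. B}, vol. 54, pp. 41--81, 1992.

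\bibitem{DJ94} D. L. Donoho and I. M. Johnstone, ``Minimax risk over $\ell_p$-balls for $\ell_q$-error,'' \emph{Probab. Theory Related Fields}, vol. 99, pp. 277--303, 1994.

\bibitem{J94} I. M. Johnstone, ``On minimax estimation of a sparse normal mean vector,'' \emph{Ann. Statist.}, vol. 22, pp. 271--289, 1994.

\bibitem{Han} D. Han, ``Higher-order risk comparisons of oracle-calibrated global--local priors,'' arXiv:2610.24352.

\bibitem{EM} B. Efron and C. Morris, ``Limiting the risk of Bayes and empirical Bayes estimators, Part I: The Bayes case,'' \emph{J. Amer. Statist. Assoc.}, vol. 66, pp. 807--815, 1971.

\bibitem{Stein} C. M. Stein, ``Estimation of the mean of a multivariate normal distribution,'' \emph{Ann. Statist.}, vol. 9, pp. 1135--1151, 1981.

\bibitem{DJ95} D. L. Donoho and I. M. Johnstone, ``Adapting to unknown smoothness via wavelet shrinkage,'' \emph{J. Amer. Statist. Assoc.}, vol. 90, pp. 1200--1224, 1995.

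\bibitem{ABDJ} F. Abramovich, Y. Benjamini, D. L. Donoho, and I. M. Johnstone, ``Adapting to unknown sparsity by controlling the false discovery rate,'' \emph{Ann. Statist.}, vol. 34, pp. 584--653, 2006.

\bibitem{JZ} W. Jiang and C.-H. Zhang, ``General maximum likelihood empirical Bayes estimation of normal means,'' \emph{Ann. Statist.}, vol. 37, pp. 1647--1684, 2009.

\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, pp. 1261--1282, 2005.

\bibitem{NZ} J. Niles-Weed and I. Zadik, ``The all-or-nothing phenomenon in sparse tensor PCA,'' arXiv:2007.11138.

\end{thebibliography}
\end{document}
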